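# A short proof of the Bonatti–Díaz–Pujals dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonatti, Díaz and Pujals proved that a homoclinic class either has a dominated splitting or yields arbitrarily many sinks or sources after a small $C^1$ perturbation. We prove this with three short elementary lemmas, in all dimensions at once. The only outside tools are Smale's horseshoe theorem and Franks' lemma. The proof gives an explicit domination constant that does not depend on the dimension.

## 1. Introduction

Let $f$ be a $C^1$ diffeomorphism of a closed Riemannian manifold $M$ of dimension $d$, and let $P$ be a hyperbolic periodic saddle. The *homoclinic class* $H=H(P,f)$ is the closure of the set of transverse intersections of the stable and unstable manifolds of the orbit of $P$. It is *trivial* if it equals that orbit.

Consider a $Df$-invariant splitting $T_HM=E\oplus F$ whose fibres have constant nonzero dimensions. It is *$\ell$-dominated* if
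$$\|Df^\ell u\|<\tfrac12\|Df^\ell v\|$$
for all $x\in H$ and all unit vectors $u\in E_x$, $v\in F_x$. It is *dominated* if this holds for some $\ell$.

**Theorem 1** ([BDP, Theorem 1]). *Either $H$ has a dominated splitting, or, for every neighbourhood $U$ of $H$ and every $N$, there is $g$ arbitrarily $C^1$-close to $f$ having $N$ sinks or sources arbitrarily close to $P$, whose orbits are contained in $U$.*

We deduce it from a quantitative statement. An *$\varepsilon$-perturbation* of a linear isomorphism $A$ between Euclidean spaces is a map $LA$ with $\|L-\mathrm{Id}\|\le\varepsilon$.

**Theorem 2.** *Let $0<\varepsilon\le 1/40$ and*
$$\ell=2\left\lceil \varepsilon^{-1}\log(6/\varepsilon^{2})\right\rceil .$$
*Suppose that $H$ is nontrivial and has no $\ell$-dominated splitting. Then, for every $\rho>0$, there are infinitely many periodic orbits in $H$ with these properties:*

- *the orbit is $\rho$-dense in $H$;*
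- *there are $4\varepsilon$-perturbations of $Df$ at its points whose product $G$ around the orbit satisfies $\|G\|<1$ or $\|G^{-1}\|<1$.*

Theorem 2 also gives the uniform and the generic forms of the dichotomy, [BDP, Proposition 2.6 and Corollary 0.3]. See Section 4.

### Previous work

The dichotomy goes back to Mañé [M] for surfaces and to Díaz, Pujals and Ures [DPU] for robustly transitive sets in dimension three.

The proof in [BDP] develops a theory of linear systems with transitions. It reduces to diagonalizable systems and creates complex eigenvalues of every rank in two-dimensional quotients. It then uses these to permute eigendirections and obtain a homothety.

Bonatti, Gourmelon and Vivier [BGV] gave another proof, which applies to any long periodic orbit without strong domination. Bochi and Bonatti [BB] determined all the Lyapunov spectra that perturbations can produce. See also the accounts in [BDV, Chapter 7] and [Po, Appendix A]. These proofs treat the planar case first and reach higher dimensions through invariant subbundles and quotient cocycles.

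### What is new

Theorem 1 is not new. The contributions here are its proof and the explicit value of $\ell$, which depends on $\varepsilon$ alone. The proof has no separate planar case, induction on dimension, quotient cocycles, preparation of eigenvalues, or formalism of transitions. It does not aim at the finer information on eigenvalues obtained in the papers above, which Theorem 1 does not require.

Several ideas are borrowed from work on Lyapunov exponents. Everything we use from that work is proved below.

- Lemma 1 is a form of the exchange of directions of Mañé and Bochi–Viana [BV]. A choice of sign replaces the usual case analysis on angles and gives the value of $\ell$.
- Lemma 2 is analogous to a lemma of Bochi [Bo, §3.1], which relies on the Bochi–Gourmelon characterization of domination [BG]. We replace that theorem by a direct limit argument.
- In Lemma 3, the estimate from a vanishing minor comes from [BV]. The function $\Phi$ and the use of the largest gap come from [Bo]. Products of the form $GTG$ were used in this way by Bochi and Morris [BM] to study the lower spectral radius.

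## 2. Two classical tools

Fix $K$ with $\|Df^{\pm1}\|\le K$.

**Franks' lemma** [F]. *Let $X\subset M$ be finite and $0<\eta\le1/10$. For each $x\in X$, let $B_x=L_xDf(x)$ be an $\eta$-perturbation of $Df(x)$. Then there is a diffeomorphism $g$ with $g(x)=f(x)$ and $Dg(x)=B_x$ for $x\in X$, and with $d_{C^1}(f,g)\le C_0K\eta$. Here $C_0$ is an absolute constant.*

Indeed, take $g=h\circ f$, where $h(y)=y+\beta(\|y\|/r)(L_x-\mathrm{Id})y$ in normal coordinates at each $f(x)$, and $h$ is the identity elsewhere. Here $r$ is small, and $\beta:[0,\infty)\to[0,1]$ is smooth, equals $1$ near $0$, vanishes on $[1,\infty)$, and satisfies $|\beta'|\le2$. In these coordinates $\|Dh-\mathrm{Id}\|\le3\eta$.

**The horseshoe theorem** (Birkhoff–Smale [S]; see also [KH, §6.5 and Chapter 18]). *If $H$ is nontrivial, every finite set of transverse homoclinic points of the orbit of $P$ lies in a horseshoe contained in $H$. Here a horseshoe is a compact invariant set on which $f$ is conjugate to an infinite irreducible subshift of finite type.*

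We use two standard consequences, for nontrivial $H$.

**(H1)** *For every $\rho>0$, some horseshoe in $H$ contains a periodic orbit that is $\rho$-dense in $H$.*

Take a horseshoe containing a finite $\rho/2$-dense set of homoclinic points. In it, take a periodic sequence containing all admissible words of a sufficiently large length.

**(H2)** *Let $Q$ be a periodic point of a horseshoe in $H$, and let $\delta>0$. There is $c$ such that, for every large $n$, some periodic point $x\in H$ has least period in $[n,n+c]$ and satisfies $\operatorname{dist}(f^jx,f^jQ)<\delta$ for $0\le j\le n$.*

Write $Q=w^\infty$, where $w$ is a loop in the graph of the subshift. The subshift is infinite and irreducible, so there is a loop $w'$ at the same vertex whose length is a multiple of $|w|$ and which is not a power of $w$. Take $x=(w^aw'w^b)^\infty$, with $b$ large and fixed and $a=\lceil n/|w|\rceil+b$. For large $n$, the length of this word is the least period of $x$. Otherwise $x$ would have a period at most $n$. The identity $x_{j+|w|}=x_j$, valid for $0\le j<n$, would then hold for all $j$, making $w'$ a power of $w$.

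## 3. Three lemmas

Fix $\varepsilon$ and $\ell$ as in Theorem 2. Thus $\ell$ is even and $(1-\varepsilon)^{\ell/2}\le\varepsilon^2/6$. For a tangent vector $v$, write $v_j=Df^jv$.

Let $\mathcal T_m(x)$ be the set of all products
$$B_{m-1}\cdots B_0:T_xM\to T_{f^mx}M,$$
where each $B_j$ is an $\varepsilon$-perturbation of $Df(f^jx)$. It is a compact set of isomorphisms.

If $y\ne0$ and $\|y'-y\|\le\varepsilon\|y\|$, the map $L=\mathrm{Id}+(y'-y)\langle y,\cdot\rangle/\|y\|^2$ sends $y$ to $y'$ and satisfies $\|L-\mathrm{Id}\|\le\varepsilon$. This gives the following rule.

> When following a vector under $Df$, we may move the current vector $y$ by at most $\varepsilon\|y\|$ at each of the times $1,\dots,m$. Some element of $\mathcal T_m(x)$ sends the initial vector to the final one.

### Steering one vector

**Lemma 1.** *Let $u,v\in T_xM$ be nonzero. If no element of $\mathcal T_m(x)$ sends $v$ into the line $\mathbb Ru_m$, then*
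$$\frac{\|u_{i+\ell}\|}{\|v_{i+\ell}\|}\le\frac13\,\frac{\|u_i\|}{\|v_i\|}\tag{1}$$
*for $1\le i\le m-\ell$.*

*Proof.* Suppose (1) fails at $i$. Rescale $u$ so that $\|u_i\|=\|v_i\|$. Then $\|v_{i+\ell}\|<3\|u_{i+\ell}\|$. After replacing $u$ by $-u$ if necessary, we have $\langle u_j,v_j\rangle\ge0$ for at least $\ell/2$ of the $\ell-1$ times $j$ with $i<j<i+\ell$. Call these times *acute*.

Follow $v$ and make these moves.

1. At time $i$, move $v_i$ to $v_i+\varepsilon u_i$.
2. At each acute time $j$, move the current vector $tv_j+\varepsilon u_j$, where $t>0$, to $(1-\varepsilon)tv_j+\varepsilon u_j$. This is allowed because acuteness gives $\|tv_j\|\le\|tv_j+\varepsilon u_j\|$.
3. At time $j=i+\ell$, the current vector is $tv_j+\varepsilon u_j$ with $t\le\varepsilon^2/6$. Move it to $\varepsilon u_j$. This is allowed because
$$\|tv_j\|\le\tfrac{\varepsilon}{2}\|\varepsilon u_j\|\le\varepsilon\|tv_j+\varepsilon u_j\|,$$
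where the second inequality follows from the first and the triangle inequality.

At time $m$ we arrive at $\varepsilon u_m$, a contradiction. ∎

### Steering subspaces

Call a set $\mathcal T$ of automorphisms of a $d$-dimensional Euclidean space *flexible* if, for all nonzero subspaces $E,F$ with $\dim E+\dim F=d$, some $T\in\mathcal T$ satisfies $TF\cap E\ne\{0\}$.

**Lemma 2.** *Suppose $H$ has no $\ell$-dominated splitting. Let $Q_n\in H$ be periodic points, of periods $\pi_n$, whose orbits converge to $H$ in the Hausdorff metric. Put $m_n=(2n+1)\pi_n$. Then $\mathcal T_{m_n}(Q_n)$ is flexible for all large $n$.*

*Proof.* Suppose not. Along a subsequence there are nonzero subspaces $E^n,F^n\subset T_{Q_n}M$, of constant dimensions adding up to $d$, such that
$$TF^n\cap Df^{m_n}E^n=\{0\}\qquad\text{for all }T\in\mathcal T_{m_n}(Q_n).$$
By Lemma 1, inequality (1) holds for all nonzero $u\in E^n$, $v\in F^n$ and all $1\le i\le m_n-\ell$.

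Given $x\in H$, choose $j_n\in[n\pi_n,(n+1)\pi_n]$ with $f^{j_n}Q_n\to x$. Let $(E_x,F_x)$ be a subsequential limit of $(Df^{j_n}E^n,Df^{j_n}F^n)$. Both $j_n$ and $m_n-j_n$ tend to infinity, so by continuity:

$(*)$ Inequality (1) holds for all nonzero $u\in E_x$, $v\in F_x$ and all $i\in\mathbb Z$.

In particular $E_x\cap F_x=\{0\}$, so $T_xM=E_x\oplus F_x$.

A classical argument shows that only one splitting of $T_xM$ with these dimensions satisfies $(*)$. If $u\in E_x$ and $w\notin E_x$, then decomposing $w$ along $E_x\oplus F_x$ and iterating (1) gives
$$\|u_{s\ell}\|/\|w_{s\ell}\|\to0\qquad(s\to+\infty).$$
If a second such splitting had $E'_x\ne E_x$, we could take $u\in E_x\setminus E'_x$ and $w\in E'_x\setminus E_x$. Then both this ratio and its reciprocal would tend to $0$, which is absurd. Letting $s\to-\infty$ gives the uniqueness of $F_x$ in the same way.

The pair $(DfE_x,DfF_x)$ satisfies $(*)$ at $f(x)$, so it equals $(E_{f(x)},F_{f(x)})$. Hence $E\oplus F$ is invariant. By (1) with $i=0$ it is $\ell$-dominated, a contradiction. ∎

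### Doubling

Write $\kappa(G)=\|G\|\,\|G^{-1}\|$.

**Lemma 3.** *Let $\mathcal T\subset GL(d,\mathbb R)$ be compact and flexible. There are products $G_s$ of $2^s-1$ elements of $\mathcal T$ such that $\log\kappa(G_s)=o(2^s)$ as $s\to\infty$.*

*Proof.* Scalar factors affect neither flexibility nor $\kappa$, so we may assume $|\det T|=1$ for all $T\in\mathcal T$.

Let $G$ be a matrix with $|\det G|=1$ and singular values $e^{a_1}\ge\dots\ge e^{a_d}$, so that $\sum a_i=0$. Put
$$\phi_k(G)=\log\|\Lambda^kG\|=a_1+\dots+a_k,\qquad \Phi=\phi_1+\dots+\phi_{d-1}.$$
Here $\Lambda^kG$ is the exterior power, that is, the matrix of $k\times k$ minors of $G$. Each $\phi_k$ is nonnegative and subadditive under products. Also
$$\log\kappa=\phi_1+\phi_{d-1}\le2\Phi .$$

Given $G$, choose $k$ for which the gap $\gamma=a_k-a_{k+1}$ is largest. Then $a_1\le a_1-a_d\le d\gamma$, so
$$\Phi(G)\le d^2a_1\le d^3\gamma.\tag{2}$$

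Write $G=O_1DO_2$, with $O_1,O_2$ orthogonal and $D=\operatorname{diag}(e^{a_1},\dots,e^{a_d})$. Apply flexibility to
$$F=O_1(\mathbb R^k\times\{0\}),\qquad E=O_2^{-1}(\{0\}\times\mathbb R^{d-k}).$$
We obtain $T\in\mathcal T$ such that $R=O_2TO_1$ sends a nonzero vector of $\mathbb R^k\times\{0\}$ into $\{0\}\times\mathbb R^{d-k}$. In other words, *the upper left $k\times k$ minor of $R$ is zero*.

Now $GTG=O_1(DRD)O_2$. The $k\times k$ minor of $DRD$ with rows $I$ and columns $J$ is the corresponding minor of $R$ multiplied by
$$\exp\Big(\sum_{i\in I}a_i+\sum_{j\in J}a_j\Big).$$
If $I=J=\{1,\dots,k\}$, the minor is zero. In every other case the exponent is at most $2\phi_k(G)-\gamma$. The minors of $R$ are uniformly bounded because $\mathcal T$ is compact. Therefore
$$\phi_k(GTG)\le2\phi_k(G)-\gamma+C,$$
where $C$ depends only on $\mathcal T$. For $j\ne k$, subadditivity gives $\phi_j(GTG)\le2\phi_j(G)+C$, after enlarging $C$. Adding these inequalities and using (2), we get
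$$\Phi(GTG)\le(2-d^{-3})\,\Phi(G)+dC .$$

Set $G_0=\mathrm{Id}$ and $G_{s+1}=G_sT_sG_s$, where $T_s$ is chosen for $G_s$ as above. Then $G_s$ has $2^s-1$ factors, and
$$\Phi(G_s)=O\big((2-d^{-3})^s\big)=o(2^s).\qquad ∎$$

## 4. Proofs of the theorems

**Proof of Theorem 2.** By (H1) and Lemma 2, there are a periodic point $Q$ of a horseshoe in $H$ and a multiple $m$ of its period such that the orbit of $Q$ is $\rho/2$-dense in $H$ and $\mathcal T_m(Q)$ is flexible.

Apply Lemma 3 to $\mathcal T_m(Q)$. For each $n=(2^s-1)m$, it gives $\varepsilon$-perturbations $B_j$ of $Df(f^jQ)$, for $0\le j<n$, such that
$$\kappa(B_{n-1}\cdots B_0)=e^{o(n)}.$$

Fix a small $\delta<\rho/2$. For large $n$ of this form, (H2) gives a point $x\in H$, of least period $p\in[n,n+c]$, whose orbit stays $\delta$-close to that of $Q$ up to time $n$. The orbit of $x$ is therefore $\rho$-dense in $H$.

For $0\le j\le n$, identify $T_{f^jx}M$ isometrically with $T_{f^jQ}M$ by parallel transport along the shortest geodesic. Since $Df$ is uniformly continuous, we can choose $\delta$, independently of $n$, so that each $B_j$ becomes a $2\varepsilon$-perturbation of $Df(f^jx)$. For $n\le j<p$, put $B_j=Df(f^jx)$. The product $G=B_{p-1}\cdots B_0$ then satisfies
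$$\|G\|\,\|G^{-1}\|\le K^{2c}e^{o(n)}<(1+\varepsilon)^{2p}$$
when $n$ is large. So at least one of two cases occurs.

- If $\|G\|<(1+\varepsilon)^p$, divide every $B_j$ by $1+\varepsilon$. The new product has norm less than $1$.
- If $\|G^{-1}\|<(1+\varepsilon)^p$, multiply every $B_j$ by $1+\varepsilon$. The inverse of the new product has norm less than $1$.

The new maps are $4\varepsilon$-perturbations of $Df$, because $2\varepsilon(1+\varepsilon)+\varepsilon\le4\varepsilon$. Since $p\to\infty$ with $n$, we obtain infinitely many orbits. ∎

**Proof of Theorem 1.** Suppose $H$ has no dominated splitting. Then $H$ is nontrivial, since the stable/unstable splitting over the orbit of $P$ is dominated. So Theorem 2 applies for all small $\varepsilon$ and $\rho$.

Take $N$ of the orbits it provides and apply Franks' lemma to their union. We obtain $g$ with
$$d_{C^1}(f,g)\le4C_0K\varepsilon$$
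for which these same orbits are sinks or sources. They lie in $H\subset U$, and each passes within $\rho$ of $P$. ∎

**The uniform form** [BDP, Proposition 2.6]. Given $r>0$, run the last argument with $\varepsilon=\min\{1/40,\ r/(5C_0K)\}$. A nontrivial class then either has an $\ell$-dominated splitting, or contains the orbits of $N$ sinks or sources of some $g$ with $d_{C^1}(f,g)<r$, for every $N$. Here $\ell$ depends only on $K/r$, and
$$\ell=O\!\left(\frac Kr\log\frac Kr\right)\qquad\text{as }K/r\to\infty .$$

**The generic form** [BDP, Corollary 0.3]. *For $f$ in a residual subset of $\mathrm{Diff}^1(M)$, the homoclinic class of every saddle either has a dominated splitting or lies in the closure of an infinite set of sinks and sources.*

*Proof.* For $V$ in a countable base of open sets of $M$, let $\mathcal S_V$ be the open set of diffeomorphisms having a hyperbolic periodic sink or source in $V$. Its boundary is closed and nowhere dense. So the diffeomorphisms lying on none of these boundaries form a residual set.

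Let $f$ belong to this set, and let $H$ have no dominated splitting. If $V$ meets $H$, then Theorem 2 and Franks' lemma give $f\in\overline{\mathcal S_V}$, and hence $f\in\mathcal S_V$. Thus $H$ lies in the closure of the set of sinks and sources of $f$. That set is infinite, because its closure contains the saddle $P$. ∎

## References

- **[BB]** J. Bochi, C. Bonatti, *Perturbation of the Lyapunov spectra of periodic orbits*, Proc. London Math. Soc. 105 (2012), 1–48. arXiv:1004.5029.
- **[BDP]** C. Bonatti, L. J. Díaz, E. R. Pujals, *A $C^1$-generic dichotomy for diffeomorphisms: weak forms of hyperbolicity or infinitely many sinks or sources*, Ann. of Math. 158 (2003), 355–418. arXiv:math/0610527.
- **[BDV]** C. Bonatti, L. J. Díaz, M. Viana, *Dynamics Beyond Uniform Hyperbolicity*, Springer, 2005.
- **[BG]** J. Bochi, N. Gourmelon, *Some characterizations of domination*, Math. Z. 263 (2009), 221–231.
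- **[BGV]** C. Bonatti, N. Gourmelon, T. Vivier, *Perturbations of the derivative along periodic orbits*, Ergodic Theory Dynam. Systems 26 (2006), 1307–1337.
- **[BM]** J. Bochi, I. D. Morris, *Continuity properties of the lower spectral radius*, Proc. London Math. Soc. 110 (2015), 477–509. arXiv:1309.0319.
- **[Bo]** J. Bochi, *Generic linear cocycles over a minimal base*, Studia Math. 218 (2013), 167–188. arXiv:1302.5542.
- **[BV]** J. Bochi, M. Viana, *The Lyapunov exponents of generic volume-preserving and symplectic maps*, Ann. of Math. 161 (2005), 1423–1485.
- **[DPU]** L. J. Díaz, E. R. Pujals, R. Ures, *Partial hyperbolicity and robust transitivity*, Acta Math. 183 (1999), 1–43.
- **[F]** J. Franks, *Necessary conditions for stability of diffeomorphisms*, Trans. Amer. Math. Soc. 158 (1971), 301–308.
- **[KH]** A. Katok, B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems*, Cambridge University Press, 1995.
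- **[M]** R. Mañé, *An ergodic closing lemma*, Ann. of Math. 116 (1982), 503–540.
- **[Po]** R. Potrie, *Partial hyperbolicity and attracting regions in 3-dimensional manifolds*, thesis, 2012. arXiv:1207.1822.
- **[S]** S. Smale, *Diffeomorphisms with many periodic points*, in *Differential and Combinatorial Topology*, Princeton University Press, 1965, 63–80.
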